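\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\htwo}{H^{2|2}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\LARGE A short proof of tightness for the\\[2mm]
$\htwo$-model with hierarchical interactions}\\[4mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give an elementary proof of the tightness theorem of Disertori, Merkl,
and Rolles for the hierarchical $\htwo$-model. It yields an explicit second
moment bound and removes the logarithm from their hypothesis. The idea is to
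compare each block with its entire complement: the ratio of the two averages
of $e^u$, or its reciprocal, is inverse Gaussian. No effective model is
constructed, and the only result used without proof is that the model has
total mass one.
\end{abstract}

\section{Introduction}

\subsection{Earlier work on the hierarchical $\htwo$-model}

The $\htwo$-model goes back to Zirnbauer \cite{Zir91}. Disertori, Spencer,
and Zirnbauer \cite{DSZ10} showed that it has an ordered phase on
$\mathbb Z^d$, $d\ge3$. Sabot and Tarr\`es \cite{ST15} identified its
horospherical field $u$ with the random environment of the vertex-reinforced
jump process.

For hierarchical interactions of sufficiently slow decay, Disertori, Merkl,
and Rolles \cite[Theorem 2.1]{DMR22} proved that the differences $u_p-u_q$
are tight, uniformly in the volume and in the pinning strength. Their proof
has two parts. First, supersymmetric integral identities and an induction
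over antichains of a binary tree reduce the model to an effective one, whose
vertices stand for blocks. Second, a tail estimate from \cite{DSZ10} is summed
along a path in the effective model, with a suitable threshold for every
scale.

In \cite{DMR25}, the same authors combine the reduction with the monotonicity
theorem of Poudevigne \cite{Pou24}. They bound exponential moments of $u$,
allowing a faster decay of the interactions than we do, but assuming a lower
bound on the pinning. Huang, Wang, and Zeng \cite{HWZ25} reprove the reduction
without Grassmann variables, by coarse-graining the random Schr\"odinger
operator of Sabot, Tarr\`es, and Zeng \cite{STZ17}. Wang and Zeng \cite{WZ25}
use coarse-graining to study the recurrent regime.

\subsection{The $\htwo$-model on a weighted graph}

\paragraph{Overview.}
We prove the tightness theorem of \cite{DMR22} directly in the original
model. It is stated in a quantitative form as Theorem \ref{thm:main}. The
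probabilistic input is Theorem \ref{thm:cut}, on the distribution of a single
scalar variable, which is derived in Section \ref{sec:cut} from a change of
variables. In Section \ref{sec:tight}, tightness follows from a deterministic
inequality between neighboring blocks and a telescoping sum. The reduction
theorem, the tail estimate, and monotonicity are neither used nor reproved.

\paragraph{The model.}
We add a pinning vertex $\rho$ to a finite set $\Lambda\neq\emptyset$ and
write $V:=\Lambda\cup\{\rho\}$. Let $W_{ij}=W_{ji}\ge0$, $i,j\in V$, be
weights with $W_{ii}=0$, such that the edges of positive weight connect $V$.
The numbers $h_i:=W_{i\rho}$ are the pinning strengths. Sums over $\{i,j\}$
run over unordered pairs in $V$.

For $u\in\R^\Lambda$, extended by $u_\rho:=0$, let
\begin{align}
M_{ij}:=1_{\{i=j\}}\sum_{k\in V}W_{ik}e^{u_i+u_k}-W_{ij}e^{u_i+u_j},
\qquad i,j\in\Lambda.
\end{align}
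The matrix $M$ is positive definite, because the graph is connected and
$s^tMs=\sum_{\{i,j\}}W_{ij}e^{u_i+u_j}(s_i-s_j)^2$ for $s\in\R^\Lambda$,
$s_\rho:=0$. In horospherical coordinates $(u,s)$, the $\htwo$-model has the
density
\begin{align*}
e^{-\sum_{\{i,j\}}W_{ij}(\cosh(u_i-u_j)-1)}\,e^{-\frac12s^tMs}\,\det M\,
\prod_{i\in\Lambda}\frac{e^{-u_i}}{2\pi}.
\end{align*}
After the Gaussian integration over $s$, we are left with the law of $u$:
\begin{align}
\label{eq:P}
P^\Lambda_{W,h}(du)=e^{-\sum_{\{i,j\}}W_{ij}(\cosh(u_i-u_j)-1)}\sqrt{\det M}\,
\prod_{i\in\Lambda}\frac{e^{-u_i}\,du_i}{\sqrt{2\pi}}.
\end{align}
We write $E$ for the expectation and $\|\cdot\|_2$ for the $L^2$-norm with
respect to this measure. The following fact is already presupposed by the
statement of the tightness theorem.

\begin{fact}[Normalization; {\cite[(5.1)]{DSZ10}, \cite[Theorem 2]{ST15}}]
\label{fact:norm}
For all weights as above, the measure \eqref{eq:P} has total mass one.
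\end{fact}

\section{Hierarchical model and results}

\subsection{Blocks and tightness}

Let $\Lambda_N:=\{0,1\}^N$, $N\in\N$. The hierarchical distance $d(i,j)$ is
the least $l\ge0$ such that the words $i$ and $j$ agree once their first $l$
letters are deleted. Given $w:\N\to(0,\infty)$, we put
\begin{align}
\label{eq:W}
W_{ij}:=w(d(i,j))\qquad\text{for }i\neq j\text{ in }\Lambda_N.
\end{align}
As in \cite{DMR22}, there are two kinds of pinning, each with an arbitrary
strength $\epsilon>0$:
\begin{align*}
\text{(U)}\quad h_i=\epsilon\ \text{ for all }i,\qquad\qquad
\text{(1P)}\quad h_i=\epsilon1_{\{i=i_0\}}\ \text{ with some }i_0\in\Lambda_N.
\end{align*}
For $0\le l\le N$, the sets $B_l(p):=\{i\in\Lambda_N:d(i,p)\le l\}$ are the
\emph{blocks of level $l$}. They have $2^l$ elements. A block of level $l+1$
is the disjoint union of two blocks of level $l$, called \emph{siblings}, and
all edges between these siblings have weight $w(l+1)$. If $B$ is a block and
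$j\in\Lambda_N\setminus B$, then $W_{ij}$ takes the same value for all
$i\in B$. We denote this value by $W_{Bj}$.

\begin{theorem}[Tightness]
\label{thm:main}
For the weights \eqref{eq:W}, any pinning $h$ of type \textup{(U)} or
\textup{(1P)}, and all $p,q\in\Lambda_N$,
\begin{align}
\label{eq:L2}
\|u_p-u_q\|_2\le4\sum_{l=0}^{d(p,q)-1}\frac1{\sqrt{4^lw(l+1)}}.
\end{align}
In particular, if the numbers $\beta_l:=2^{2l+1}w(l+2)$ satisfy
$\sum_{l\ge0}\beta_l^{-1/2}<\infty$, then
\begin{align}
\label{eq:tight}
\lim_{R\to\infty}\sup_{N\in\N}\sup_h\sup_{p,q\in\Lambda_N}
P^{\Lambda_N}_{W,h}(|u_p-u_q|\ge R)=0,
\end{align}
where $h$ ranges over both types of pinning, all $\epsilon>0$, and all $i_0$.
\end{theorem}

Theorem 2.1 of \cite{DMR22} asserts \eqref{eq:tight} under the stronger
hypothesis $\sum_{l\ge0}(\log\max\{\beta_l,e\}/\beta_l)^{1/2}<\infty$. Both
hypotheses are unaffected when $w$ is multiplied by a constant, so it does not
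matter whether the action counts each edge once or twice.

\subsection{Cuts of rank one}

The next statement concerns the model \eqref{eq:P} on an arbitrary graph.

\begin{theorem}[Ratio across a cut]
\label{thm:cut}
Let $V=I\cup J$ be a partition. Suppose that $K>0$ and $a:V\to[0,\infty)$
satisfy
\begin{align}
\label{eq:rank-one}
\sum_{i\in I}a_i=\sum_{j\in J}a_j=1,\qquad
W_{ij}=Ka_ia_j\quad\text{for all }i\in I,\ j\in J.
\end{align}
Then $\tau:=\sum_{i\in I}a_ie^{u_i}\big/\sum_{j\in J}a_je^{u_j}$ satisfies
\begin{align}
\label{eq:cut}
\|\log\tau\|_2^2\le E[\tau+\tau^{-1}-2]=\frac1K.
\end{align}
\end{theorem}

The bound depends only on the total weight $K$ of the cut. It holds
regardless of the side containing $\rho$, which lets us handle (U) and (1P)
together.

\paragraph{Origin of the ideas.}
Theorem \ref{thm:cut} is assembled from known ingredients. Lemma
\ref{le:laplace} below is a form of the Laplace transform of the random
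potential of \cite{STZ17}, and its proof by scaling comes from \cite{DMR17}.
Step 2 in the proof of Theorem \ref{thm:cut} is the restriction property of
this potential \cite{SZ19,LW20}. The quadratic form in \eqref{eq:tau-b} appears,
for constant $a$, in the coarse-graining of \cite{HWZ25}. The use of block
averages of $e^u$, and the inverse Gaussian law of the average over $\Lambda$
under uniform pinning, are due to \cite{DMR22}. The contribution of this note
is the observation that these one-block distributions suffice, by inequality
\eqref{eq:siblings}. No joint law of several blocks is needed.

\section{Derivation of the cut estimate}
\label{sec:cut}

\subsection{A Laplace transform}

For $i\in V$, including $i=\rho$, let
\begin{align}
\label{eq:b}
b_i:=\frac12\sum_{j\in V}W_{ij}e^{u_j-u_i}.
\end{align}
Note that $\sum_{i\in V}b_i=\sum_{\{i,j\}}W_{ij}\cosh(u_i-u_j)$.

\begin{lemma}[Scaling identity]
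\label{le:laplace}
For every $\theta\in(0,\infty)^V$,
\begin{align}
\label{eq:laplace}
E\Big[e^{-\sum_{i\in V}(\theta_i^2-1)b_i}\Big]
=e^{-\sum_{\{i,j\}}W_{ij}(\theta_i\theta_j-1)}\prod_{i\in\Lambda}\theta_i^{-1}.
\end{align}
\end{lemma}

\begin{proof}
Put $W'_{ij}:=\theta_i\theta_jW_{ij}$ and
$u_i':=u_i+\log(\theta_\rho/\theta_i)$ for $i,j\in V$; thus $u'_\rho=0$.
The quantities built from $(W',u')$ are
\begin{align*}
b_i'=\theta_i^2b_i,\qquad M'=\theta_\rho^2M,\qquad
\prod_{i\in\Lambda}e^{-u_i'}
=\theta_\rho^{-|\Lambda|}\prod_{i\in\Lambda}\theta_ie^{-u_i}.
\end{align*}
When we insert them in \eqref{eq:P}, the factor $\theta_\rho^{-|\Lambda|}$
cancels against the determinant, and
\begin{align*}
P^\Lambda_{W',h'}(du')
=e^{-\sum_{i\in V}(\theta_i^2-1)b_i}\,
e^{\sum_{\{i,j\}}W_{ij}(\theta_i\theta_j-1)}
\Big(\prod_{i\in\Lambda}\theta_i\Big)P^\Lambda_{W,h}(du).
\end{align*}
The left-hand side integrates to one by Fact \ref{fact:norm}.
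\end{proof}

\subsection{Distribution of the ratio}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
The inequality in \eqref{eq:cut} is $x^2\le2\cosh x-2$ at $x=\log\tau$. It
remains to compute the expectation. Exchanging $I$ and $J$ inverts $\tau$, so
we may assume $\rho\in J$. Then $I\subseteq\Lambda$.

\smallskip\noindent
\emph{Step 1: $\tau$ is a function of $b_I=(b_i)_{i\in I}$.}
Let $H:=(2b_i1_{\{i=k\}}-W_{ik})_{i,k\in I}$. This matrix is invertible, since
$(e^{u_i}H_{ik}e^{u_k})_{i,k\in I}$ is a principal submatrix of $M$. With
$Y:=\sum_{j\in J}a_je^{u_j}$, formulas \eqref{eq:b} and \eqref{eq:rank-one}
give
\begin{align*}
\sum_{k\in I}H_{ik}e^{u_k}=\sum_{j\in J}W_{ij}e^{u_j}=KYa_i,\qquad i\in I.
\end{align*}
Solving for $(e^{u_k})_{k\in I}$ and pairing with $a_I=(a_i)_{i\in I}$, we find
\begin{align}
\label{eq:tau-b}
\tau=K\,a_I^tH^{-1}a_I.
\end{align}

\noindent
\emph{Step 2: we may assume $J=\{\rho\}$.}
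Taking $\theta=1$ on $J$ in \eqref{eq:laplace} gives the Laplace transform of
$b_I$, which determines its law. It involves the weights only through
$(W_{ik})_{i,k\in I}$ and the sums $\sum_{j\in J}W_{ij}=Ka_i$, $i\in I$. Hence
the law of $b_I$ is the same in the model on the connected graph
$I\cup\{\rho\}$ that has the same weights inside $I$ and $W_{i\rho}=Ka_i$. This
model satisfies \eqref{eq:rank-one} with $J=\{\rho\}$ and $a_\rho=1$. By
\eqref{eq:tau-b}, $\tau$ is the same function of $b_I$ in both models, so it
has the same law in both.

\smallskip\noindent
\emph{Step 3: the case $J=\{\rho\}$.}
Now $b_\rho=K\tau/2$. Taking $\theta=1$ on $I$ and $\theta_\rho=t$ in
\eqref{eq:laplace}, we obtain the Laplace transform of an inverse Gaussian law:
\begin{align*}
E\big[e^{-K(t^2-1)\tau/2}\big]=e^{-K(t-1)},\qquad t>0.
\end{align*}
It is finite on both sides of $t=1$, so we may differentiate there, which
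gives $E[\tau]=1$. Multiplying instead by $Kt$ and integrating over $t\ge1$
gives
\begin{align*}
E[\tau^{-1}]=\int_1^\infty Kt\,e^{-K(t-1)}\,dt=1+\frac1K.
\end{align*}
Together, these prove \eqref{eq:cut}.
\end{proof}

\section{Tightness}
\label{sec:tight}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\epsilon_0:=\epsilon$ in case (U) and $\epsilon_0:=0$ in case (1P). For
any block $B$, let $X_B:=|B|^{-1}\sum_{i\in B}e^{u_i}$.

\smallskip\noindent
\emph{Step 1: a block and its complement.}
For a block $B$ of level $l<N$, we define
\begin{align*}
F_B:=\epsilon_0+\sum_{j\in\Lambda_N\setminus B}W_{Bj}e^{u_j},\qquad
k_l:=\epsilon_0+\sum_{j\in\Lambda_N\setminus B}W_{Bj},\qquad
\tau_B:=\frac{k_lX_B}{F_B}.
\end{align*}
The number $k_l$ is the same for all blocks of level $l$, and the sibling of
$B$ alone contributes $2^lw(l+1)$ to it.

We cut $V$ between $B$ and $\Lambda_N\setminus B$, and call the side
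containing $B$ the set $I$. In case (U), we place $\rho$ in $J$. In case (1P),
we place $\rho$ on the same side as its only neighbor $i_0$, so that the
pinning edge is not cut. In both cases, \eqref{eq:rank-one} holds with
\begin{align*}
K=2^lk_l,\qquad a_i=2^{-l}\ \ (i\in B),\qquad
a_j=\frac{W_{Bj}}{k_l}\ \ (j\in\Lambda_N\setminus B),\qquad
a_\rho=\frac{\epsilon_0}{k_l},
\end{align*}
and the corresponding ratio is $\tau_B$. Since $K\ge4^lw(l+1)$, Theorem
\ref{thm:cut} yields
\begin{align}
\label{eq:block}
\|\log\tau_B\|_2\le\frac1{\sqrt{4^lw(l+1)}}.
\end{align}

\noindent
\emph{Step 2: two siblings.}
Let $B$ and $B'$ be siblings of level $l$, and set $m:=2^lw(l+1)$. As
$B\cup B'$ is a block, $W_{Bj}=W_{B'j}$ for all
$j\in\Lambda_N\setminus(B\cup B')$. Therefore $F_B=c+mX_{B'}$ and
$F_{B'}=c+mX_B$ with the same random variable $c\ge0$, and
\begin{align*}
\frac{\tau_B}{\tau_{B'}}=\frac{X_B}{X_{B'}}\cdot\frac{c+mX_B}{c+mX_{B'}}.
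\end{align*}
The two factors on the right are either both $\ge1$ or both $\le1$. Moreover,
$X_{B\cup B'}=\frac12(X_B+X_{B'})$ lies between $X_B$ and $X_{B'}$. It follows
that, for every $u$,
\begin{align}
\label{eq:siblings}
\Big|\log\frac{X_B}{X_{B\cup B'}}\Big|
\le\Big|\log\frac{X_B}{X_{B'}}\Big|
\le\Big|\log\frac{\tau_B}{\tau_{B'}}\Big|
\le|\log\tau_B|+|\log\tau_{B'}|.
\end{align}

\noindent
\emph{Step 3: summation over the levels.}
Let $d:=d(p,q)$. Since $X_{B_0(p)}=e^{u_p}$, the estimates \eqref{eq:block}
and \eqref{eq:siblings} give
\begin{align*}
\|u_p-\log X_{B_d(p)}\|_2
\le\sum_{l=0}^{d-1}\Big\|\log\frac{X_{B_l(p)}}{X_{B_{l+1}(p)}}\Big\|_2
\le\sum_{l=0}^{d-1}\frac2{\sqrt{4^lw(l+1)}}.
\end{align*}
The same bound holds for $q$, and $B_d(p)=B_d(q)$. This proves \eqref{eq:L2}.

Finally, $4^lw(l+1)=2\beta_{l-1}$ for $l\ge1$. So the right-hand side of
\eqref{eq:L2} is at most
\begin{align*}
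C:=\frac4{\sqrt{w(1)}}+\sum_{l=0}^\infty\frac4{\sqrt{2\beta_l}},
\end{align*}
which is finite by hypothesis and independent of $N$, $h$, $p$, and $q$.
Chebyshev's inequality gives $P^{\Lambda_N}_{W,h}(|u_p-u_q|\ge R)\le C^2/R^2$,
and \eqref{eq:tight} follows.
\end{proof}

\end{document}
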